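\documentclass[conference, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}
\title{One Code for Bursty Interference in Multicarrier Systems with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the capacity theorem of Mishra, Wang and Diggavi for parallel linear deterministic interference channels with bursty interference and output feedback. One random code achieves every point of the region. Each transmitter adds to its codeword a random dither indexed by the past interference, which feedback makes known to both transmitters. The analysis uses two probability computations and a union bound. It needs no single carrier schemes, interference regimes or corner points. A single entropy computation gives all the outer bounds. The proof extends to subcarriers with unequal interference probabilities, and it also yields the generalized degrees of freedom of the Gaussian channel.
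\end{abstract}

\section{Introduction} \label{sec:introduction}
In a multicarrier system, a neighbouring transmitter may disturb a given subcarrier in some time slots and not in others. Feedback tells a transmitter afterwards where this happened and what the disturbance was. This paper concerns the rates that such late information makes possible.

Bursty interference without feedback was studied in \cite{KPV}. With output feedback, Wang, Suh, Diggavi and Viswanath \cite{WSDV} found the capacity region of one linear deterministic subcarrier. Mishra, Wang and Diggavi \cite{MWD} found it for any number of subcarriers, and showed that coding across subcarriers can be necessary. Their inner bound imports the Markov chain schemes of \cite{WSDV}, modifies them regime by regime, and combines them with a helping mechanism and with bursty relaying. The construction depends on the sign of a parameter $\Delta$ and on the corner point to be achieved. We show that one construction can replace all of these.

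\paragraph*{Toy example} Take the example of \cite{MWD}: two subcarriers with (direct, interfering) link strengths $(1,1)$ and $(1,3)$, each interfered half of the time. Separate coding gives symmetric rate $23/12$, while the capacity is $2$. Let each user place its codeword on the top level of each subcarrier, and add to \emph{all} levels a random function of the past interference. A receiver checks a candidate message by simulating its own transmitter. A wrong candidate can survive in two ways. It can keep reproducing the true interference history, which requires $2$ symbols per slot to match by chance. Or it can leave the true history, after which its dithers are unrelated to those actually sent. The receiver sees $3$ symbols per slot on average, and the other user's codeword can account for only $1$ of them. So again $3-1=2$ symbols per slot must match by chance. Either way, the wrong candidates die out at every rate below $2$.

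The same count works for every channel and every rate pair. Our contributions are as follows:
\begin{itemize}
\item We prove the capacity theorem \cite[Theorem 1]{MWD} in full, using only elementary properties of entropy and the inequalities of Fano and Hoeffding. The main simplification is in the inner bound. Its price is an exhaustive decoder, whereas the schemes of \cite{MWD} decode by solving linear equations.
\item As by-products, we remove the assumption of equal interference probabilities, and we obtain the Gaussian generalized degrees of freedom (GDoF) \cite[Theorem 3]{MWD} from the same code.
\end{itemize}

The ingredients have precedents. Suh and Tse \cite{ST} let the transmitters cooperate on what they learn through feedback. Encoding the pair of past interference signals is used for intermittent feedback by Karakus, Wang and Diggavi \cite{KWD} and by Zaidi \cite{Zaidi}. The scheme of \cite{Zaidi}, which builds on \cite{ADT,NNC}, is the closest to ours; it uses blocks, rate splitting and compression, which we do not need. Cooperation on commonly known signals without decoding also underlies \cite{KOP}. Sorting errors by the time at which two paths separate is the classical analysis of tree codes \cite{Gallager}. Our outer bounds use the side information chosen in \cite{MWD} and condense the computations there.

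Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:outer} and~\ref{sec:inner} contain the whole proof of the capacity theorem. Section~\ref{sec:gdof} treats the GDoF and is not needed for that proof.

\section{Notation and Setup} \label{sec:model}
For $i\in\{1,2\}$, transmitter $Tx_i$ sends a message $W^{(i)}$ to receiver $Rx_i$ over $M$ subcarriers and $N$ time slots. The other user is denoted by $i'$.

\paragraph*{Subcarrier channel model} In the linear deterministic (LD) setup \cite{ADT}, subcarrier $j$ has direct strength $n_j$, interfering strength $k_j$, and $q_j=\max(n_j,k_j)$ input \emph{levels}. Each level carries a symbol of a finite field $\F$. We stack the subcarriers into vectors in $\F^q$, where $q=\sum_j q_j\geq 1$. Then
\begin{align*}
\by^{(i)}[t]=\bD\,\bx^{(i)}[t]+\bC_t\,\bx^{(i')}[t],\qquad
\bD=\bigoplus_{j}\mathbf{G}_j^{q_j-n_j},\qquad
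\bC_t=\bigoplus_{j}S_j[t]\,\mathbf{G}_j^{q_j-k_j},
\end{align*}
where $\mathbf{G}_j$ is the $q_j\times q_j$ down-shift matrix and $S_j[t]\in\{0,1\}$. Thus the top $n_j$ levels of subcarrier $j$ \emph{reach} the intended receiver, and the top $S_j[t]k_j$ levels reach the other receiver. Each of $\bD$ and $\bC_t$ copies the levels concerned to distinct output positions and discards the rest.

\paragraph*{Interference statistics} The vectors $\bS[t]=(S_1[t],\ldots,S_M[t])$ are i.i.d.\ over time and independent of the messages. Their distribution is arbitrary subject to $\mathbb{E}S_j[t]=p$ for all $j$, where $0\leq p\leq 1$. Receiver $Rx_i$ observes $(\by^{(i)}[t],\bS[t])$ and feeds it back. So $\bx^{(i)}[t]$ is a function of $(W^{(i)},\by^{(i)}_{1:t-1},\bS_{1:t-1})$, where a subscript $1{:}t$ collects the first $t$ slots.

\paragraph*{Rate requirements} The messages are independent and uniform. The capacity region is the closure of the set of rate pairs $(R^{(1)},R^{(2)})$ attainable with error probability tending to zero. In the LD setup, rates and entropies are in base $|\F|$.

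\paragraph*{Three kinds of levels} A level is \emph{private} if it has only a direct link, \emph{shared} if it has both a direct and an interfering link, and a \emph{relay} level if it has only an interfering link. Their numbers at each transmitter are, respectively,
\begin{align*}
u=\sum_j(n_j-k_j)^+,\qquad s=\sum_j\min(n_j,k_j),\qquad r=\sum_j(k_j-n_j)^+ .
\end{align*}
Each output in slot $t$ lies in the space $\mathcal{Y}_t=\bD\F^q+\bC_t\F^q$. Its dimension is $a_t=\sum_j\max(n_j,S_j[t]k_j)$, with mean
\begin{align*}
A=\mathbb{E}a_t=u+s+pr .
\end{align*}

\section{Main Results} \label{sec:results}
\begin{theorem}[LD setup capacity \cite{MWD}] \label{thm:main}
Let $\Delta=\sum_j\big(\max(n_j,k_j)+(n_j-k_j)^+-2n_j\big)$. The capacity region consists of the nonnegative pairs that satisfy, for $i=1,2$,
\begin{alignat}{2}
R^{(i)}&\leq p\Delta+\sum_j\big((1+p)n_j-p(n_j-k_j)^+\big)&&=A, \label{eq:single}\\
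R^{(i)}+pR^{(i')}&\leq p\Delta+(1+p)\sum_j n_j&&=A+pu, \label{eq:weighted}\\
R^{(i)}+R^{(i')}&\leq p\Delta+2\sum_j n_j&&=A+u+(1-p)s. \label{eq:sum}
\end{alignat}
\end{theorem}
The middle expressions are those of \cite{MWD}. The $j$th term of $\Delta$ is $-k_j$ if $k_j\leq n_j$ and $k_j-2n_j$ otherwise, that is, $(k_j-n_j)^+-\min(n_j,k_j)$. Hence $\Delta=r-s$. Together with $\sum_j n_j=u+s$, this gives the equalities on the right.

\begin{theorem}[Gaussian GDoF \cite{MWD}] \label{thm:gdof}
In the Gaussian setup of Section~\ref{sec:gdof}, with rational interference exponents $\beta_j\geq0$,
\begin{align*}
GDoF=1+\frac1M\min\Big(\frac p2\,\Delta_{GDoF},\ \frac p{1+p}\,\Delta_{GDoF}\Big),\qquad
\Delta_{GDoF}=\sum_j\big(\max(1,\beta_j)+(1-\beta_j)^+-2\big).
\end{align*}
\end{theorem}

The proof of Theorem~\ref{thm:main} also gives the following extension.
\begin{corollary}[unequal marginals] \label{cor:unequal}
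In the LD setup, suppose instead that $\mathbb{E}S_j[t]=p_j$, and let $A=\sum_j\big(n_j+p_j(k_j-n_j)^+\big)$. The capacity region consists of the nonnegative pairs with
\begin{align*}
R^{(i)}+\lambda R^{(i')}\leq A+\lambda u+\sum_j(\lambda-p_j)^+\min(n_j,k_j)
\end{align*}
for $i=1,2$ and all $\lambda\in\{0,p_1,\ldots,p_M,1\}$.
\end{corollary}

\section{Outer bounds: LD setup} \label{sec:outer}
We show that every achievable pair satisfies
\begin{align}
R^{(1)}+\lambda R^{(2)}\leq A+\lambda u+(\lambda-p)^+s\qquad(0\leq\lambda\leq1). \label{eq:lambda}
\end{align}
The values $\lambda=0,p,1$, and symmetry between the users, give (\ref{eq:single})--(\ref{eq:sum}).

\subsection{Additional notation}
Let $\Omega_t=(W^{(1)},\by^{(1)}_{1:t-1},\bS_{1:t-1})$; it determines $\bx^{(1)}[t]$. Let $X_t=(X_{t,1},\ldots,X_{t,s})$ be the symbols of $\bx^{(2)}[t]$ on the shared levels. Let $V_t$ and $V'_t$ be the symbols of $\bx^{(2)}[t]$ that reach $Rx_1$ from the shared and the relay levels, respectively. Put
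\begin{align*}
h_{t,\ell}=H(X_{t,\ell}\mid X_{t,1},\ldots,X_{t,\ell-1},\Omega_t)\in[0,1],\qquad
b_t=H(V'_t\mid X_t,\Omega_t,\bS[t])\geq0 .
\end{align*}

\subsection{Proof of outer bound (\ref{eq:lambda})}
For a fixed set $B$ of shared levels, the chain rule gives $H((X_{t,\ell})_{\ell\in B}\mid\Omega_t)\geq\sum_{\ell\in B}h_{t,\ell}$, because conditioning reduces entropy. The state $\bS[t]$ is independent of the messages and the past, hence of $(X_t,\Omega_t)$. It selects each shared level with probability $p$. Averaging over the state therefore gives\footnote{This is the standard proof of Shearer's inequality; compare \cite{MT}, whose version is invoked in \cite{MWD}.}
\begin{align}
H(V_t\mid\Omega_t,\bS[t])\geq p\sum_\ell h_{t,\ell}. \label{eq:leak}
\end{align}
Given $(\Omega_t,\bS[t])$, the output $\by^{(1)}[t]$ is equivalent to $(V_t,V'_t)$. By Fano's inequality,
\begin{align}
NR^{(1)}-o(N)&\leq\sum_t I(W^{(1)};\by^{(1)}[t]\mid\by^{(1)}_{1:t-1},\bS_{1:t}) \nonumber\\
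&\leq\sum_t\big(A-H(V_t,V'_t\mid\Omega_t,\bS[t])\big)
\leq\sum_t\Big(A-p\sum_\ell h_{t,\ell}-b_t\Big). \label{eq:fano1}
\end{align}
The last step uses (\ref{eq:leak}) and the fact that $V_t$ is a function of $(X_t,\bS[t])$.

Given $(\Omega_t,\bS[t])$, both outputs are determined by $X_t$, $V'_t$ and the $u$ private symbols of $\bx^{(2)}[t]$. Giving $W^{(1)}$ and $\by^{(1)}_{1:N}$ to $Rx_2$, we get
\begin{align}
NR^{(2)}-o(N)&\leq\sum_t I(W^{(2)};\by^{(1)}[t],\by^{(2)}[t]\mid\Omega_t,\by^{(2)}_{1:t-1},\bS[t]) \nonumber\\
&\leq\sum_t\big(u+H(X_t,V'_t\mid\Omega_t,\bS[t])\big)
=\sum_t\Big(u+\sum_\ell h_{t,\ell}+b_t\Big). \label{eq:fano2}
\end{align}
Add $\lambda$ times (\ref{eq:fano2}) to (\ref{eq:fano1}). Each $b_t$ has coefficient $\lambda-1\leq0$, and each $h_{t,\ell}$ contributes at most $(\lambda-p)^+$. Dividing by $N$ and letting $N\to\infty$ proves (\ref{eq:lambda}).

\section{Inner bounds: LD setup} \label{sec:inner}
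In slot $t$, user $i$ places its codeword on a set $L^{(i)}_t$ of \emph{active} levels. These sets are part of the code. They are drawn i.i.d.\ over time, independently of the states and messages. Define
\begin{itemize}
\item $g^{(i)}_t$: the number of levels in $L^{(i)}_t$ that reach at least one receiver in slot $t$;
\item $f^{(i)}_t$: the number of levels in $L^{(i)}_t$ that reach $Rx_{i'}$ in slot $t$.
\end{itemize}
Let $\bar g^{(i)}$ and $\bar f^{(i)}$ be their means.

\begin{lemma} \label{lem:code}
A nonnegative rate pair is in the capacity region if $R^{(i)}\leq\min\big(\bar g^{(i)},\,A-\bar f^{(i')}\big)$ for $i=1,2$.
\end{lemma}
We prove the lemma in Sections~\ref{sec:code} and~\ref{sec:error}, and choose the active levels in Section~\ref{sec:choice}.

\subsection{The code} \label{sec:code}
Fix $\epsilon>0$ and give user $i$ a set of $\lceil|\F|^{N(R^{(i)}-\epsilon)}\rceil$ messages. The \emph{history} before slot $t$ is the sequence
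\begin{align*}
T_t=\big(\bC_\tau\bx^{(1)}[\tau],\ \bC_\tau\bx^{(2)}[\tau]\big)_{\tau<t}.
\end{align*}
Both transmitters know $T_t$, because feedback gives $Tx_i$ the past states and $\bC_\tau\bx^{(i')}[\tau]=\by^{(i)}[\tau]-\bD\bx^{(i)}[\tau]$.

\paragraph*{Encoding} Write $\F^L$ for the vectors in $\F^q$ supported on a set $L$ of levels. Given the active sets, draw the following vectors independently and uniformly, for each user $i$ and slot $t$:
\begin{itemize}
\item a codeword symbol $\bc^{(i)}_t(w)\in\F^{L^{(i)}_t}$ for each message $w$;
\item a dither $\bd^{(i)}_t(T)\in\F^q$ for each sequence $T\in(\F^q\times\F^q)^{t-1}$.
\end{itemize}
All nodes know these tables. In slot $t$, $Tx_i$ sends
\begin{align*}
\bx^{(i)}[t]=\bc^{(i)}_t(W^{(i)})+\bd^{(i)}_t(T_t).
\end{align*}

\paragraph*{Decoding} We describe $Rx_1$; the other receiver is symmetric. For each candidate $w$, it runs the encoder of $Tx_1$ with message $w$ on the outputs it actually received. That is, starting from the empty history $\hat T_1$, it computes
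\begin{align*}
\hat\bx[t]=\bc^{(1)}_t(w)+\bd^{(1)}_t(\hat T_t)
\end{align*}
and appends $(\bC_t\hat\bx[t],\ \by^{(1)}[t]-\bD\hat\bx[t])$ to $\hat T_t$ to form $\hat T_{t+1}$. The candidate \emph{passes} slot $t$ if
\begin{align}
\by^{(1)}[t]-\bD\hat\bx[t]-\bC_t\bd^{(2)}_t(\hat T_t)\ \in\ \bC_t\F^{L^{(2)}_t}. \label{eq:test}
\end{align}
The decoder outputs a candidate that passes every slot. The true message does so: for it, $\hat T_t=T_t$ by induction, and the left side of (\ref{eq:test}) is $\bC_t\bc^{(2)}_t(W^{(2)})$.

\subsection{Probability of error} \label{sec:error}
Fix the messages, states and active sets, and a candidate $w\neq W^{(1)}$. Condition on the tables of the slots before $t$. They determine $T_t$, $\hat T_t$ and the earlier tests, and they are independent of the tables of slot $t$. There are two possibilities.
\begin{itemize}
\item $\hat T_t=T_t$. The dithers cancel, so $\hat\bx[t]-\bx^{(1)}[t]=\bc^{(1)}_t(w)-\bc^{(1)}_t(W^{(1)})$ is uniform on $\F^{L^{(1)}_t}$. We have $\hat T_{t+1}=T_{t+1}$ exactly when both $\bC_t$ and $\bD$ map this difference to zero. So the histories stay equal with probability $|\F|^{-g^{(1)}_t}$.
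\item $\hat T_t\neq T_t$. The dithers indexed by $\hat T_t$ were not used in the transmission. Hence $\bD\bd^{(1)}_t(\hat T_t)+\bC_t\bd^{(2)}_t(\hat T_t)$, which is uniform on $\mathcal{Y}_t$, is independent of $\by^{(1)}[t]-\bD\bc^{(1)}_t(w)\in\mathcal{Y}_t$. The left side of (\ref{eq:test}) is therefore uniform on $\mathcal{Y}_t$, and the right side is a subspace of dimension $f^{(2)}_t$. So $w$ passes slot $t$ with probability $|\F|^{-(a_t-f^{(2)}_t)}$.
\end{itemize}
Suppose that $w$ passes every slot, and let $\tau\leq N$ be the last slot with $\hat T_\tau=T_\tau$. Then the histories stay equal in each slot $t<\tau$, and $w$ passes each slot $t>\tau$ with a wrong history. Multiplying the conditional probabilities and summing over $\tau$ gives
\begin{align*}
\mathbb{P}(w\text{ passes every slot})\leq\sum_{\tau=1}^N|\F|^{-Z_\tau},\qquad
Z_\tau=\sum_{t<\tau}g^{(1)}_t+\sum_{t>\tau}\big(a_t-f^{(2)}_t\big).
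\end{align*}

Now let the states and active sets be random. For each fixed $\tau$, $Z_\tau$ is a sum of $N-1$ independent variables in $[0,q]$. By hypothesis, each has mean at least $R^{(1)}$. Hoeffding's inequality \cite{Hoeffding} says that a sum of at most $N$ independent variables in $[0,q]$ falls $\delta$ or more below its mean with probability at most $e^{-2\delta^2/(Nq^2)}$. So, except with probability $Ne^{-N\epsilon^2/(2q^2)}$, every $Z_\tau$ is at least $(N-1)R^{(1)}-N\epsilon/2$. There are at most $|\F|^{N(R^{(1)}-\epsilon)}$ wrong candidates, and hence
\begin{align}
\mathbb{P}(Rx_1\text{ errs})\leq Ne^{-N\epsilon^2/(2q^2)}+N|\F|^{R^{(1)}-N\epsilon/2}\longrightarrow0. \label{eq:error}
\end{align}
The same argument applies to $Rx_2$. For each $N$, some fixed choice of active sets and tables has total error probability no larger than the average. As $\epsilon$ is arbitrary, Lemma~\ref{lem:code} follows.

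\subsection{Achieving the capacity region} \label{sec:choice}
Let $(R^{(1)},R^{(2)})$ satisfy (\ref{eq:single})--(\ref{eq:sum}). User $i$ activates every private level, each shared level with probability $\sigma_i$, and each relay level with probability $\rho_i$. Then
\begin{align*}
\bar g^{(i)}=u+\sigma_i s+\rho_i pr,\qquad \bar f^{(i)}=\sigma_i ps+\rho_i pr .
\end{align*}
Starting from zero, raise first $\sigma_i$ and then $\rho_i$ until $\bar g^{(i)}\geq R^{(i)}$. This is possible because $R^{(i)}\leq A=u+s+pr$. The result is
\begin{align*}
\bar f^{(i)}=\begin{cases}
0 & \text{if } R^{(i)}\leq u,\\
p(R^{(i)}-u) & \text{if } u<R^{(i)}\leq u+s,\\
R^{(i)}-u-(1-p)s & \text{if } u+s<R^{(i)}.
\end{cases}
\end{align*}
In these three cases, the remaining condition $R^{(i')}\leq A-\bar f^{(i)}$ of Lemma~\ref{lem:code} is exactly (\ref{eq:single}), (\ref{eq:weighted}) and (\ref{eq:sum}), respectively, with $i$ and $i'$ exchanged. This completes the proof of Theorem~\ref{thm:main}. \hfill$\blacksquare$

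\subsection{Unequal marginals}
To prove Corollary~\ref{cor:unequal}, let $\pi_\ell$ be the interference probability of the subcarrier containing shared level $\ell$. In Section~\ref{sec:outer}, the term $p\sum_\ell h_{t,\ell}$ becomes $\sum_\ell\pi_\ell h_{t,\ell}$, which gives the stated outer bounds.

The proof of Lemma~\ref{lem:code} did not use equal marginals. Activate the private levels of user $i$. Then raise the other activation probabilities from $0$ to $1$, one level at a time, until $\bar g^{(i)}\geq R^{(i)}$. Take the shared levels first, in order of increasing $\pi_\ell$. Put $\lambda=0$ if the private levels suffice, $\lambda=\pi_\ell$ if the process stops at shared level $\ell$, and $\lambda=1$ if it stops at a relay level. In each case
\begin{align*}
\lambda R^{(i)}-\bar f^{(i)}=\lambda u+\sum_\ell(\lambda-\pi_\ell)^+ .
\end{align*}
So the condition $R^{(i')}\leq A-\bar f^{(i)}$ is one of the stated inequalities. \hfill$\blacksquare$

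\section{GDoF: Gaussian setup} \label{sec:gdof}
The states and feedback are as before, but now
\begin{align*}
y^{(i)}_j[t]=SNR^{1/2}x^{(i)}_j[t]+S_j[t]\,SNR^{\beta_j/2}x^{(i')}_j[t]+z^{(i)}_j[t].
\end{align*}
The inputs are complex, with average power at most $1$ on each subcarrier, and the noises are independent $\mathcal{CN}(0,1)$. Logarithms are in base $2$. With $C_{sym}$ the symmetric capacity, $GDoF=\limsup_{SNR\to\infty}C_{sym}/(M\log SNR)$. We prove Theorem~\ref{thm:gdof}.

\subsection{GDoF outer bound}
This is the argument of \cite{MWD} in our notation. Let $\bar h$ denote differential entropy minus $\log(\pi e)$ per complex coordinate, so that fresh noise contributes zero. We suppress the index $t$. Put $U_j=SNR^{1/2}x^{(2)}_j+z^{(2)}_j$ and $V_j=SNR^{\beta_j/2}x^{(2)}_j+z^{(1)}_j$, and let $V_{\bS}$ consist of the $V_j$ with $S_j=1$. Given $(\Omega,\bS)$, the output $\by^{(2)}$ is a translate of $U$, and $\by^{(1)}$ is a translate of $V_{\bS}$ padded with fresh noise. So the first lines of (\ref{eq:fano1}) and (\ref{eq:fano2}) give
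\begin{align*}
NR^{(1)}-o(N)\leq\sum_t\big(\bar h(\by^{(1)}\mid\bS)-\bar h(V_{\bS}\mid\Omega,\bS)\big),\qquad
NR^{(2)}-o(N)\leq\sum_t\bar h(U,V_{\bS}\mid\Omega,\bS).
\end{align*}
The proof of (\ref{eq:leak}) gives $\bar h(V_{\bS}\mid\Omega,\bS)\geq p\,\bar h(V\mid\Omega)$. Also $\bar h(U,V_{\bS}\mid\Omega,\bS)\leq\bar h(U,V\mid\Omega)$, since each added coordinate contains fresh noise. Therefore
\begin{align*}
N(R^{(1)}+R^{(2)})-o(N)&\leq\sum_t\big(\bar h(\by^{(1)}\mid\bS)+\bar h(U\mid V_{\bS},\bS)\big),\\
N(R^{(1)}+pR^{(2)})-o(N)&\leq\sum_t\big(\bar h(\by^{(1)}\mid\bS)+p\,\bar h(U\mid V)\big).
\end{align*}
Bound each term by its sum over subcarriers. By the Gaussian maximum entropy bound and Jensen's inequality, the time averages of $\bar h(y^{(1)}_j\mid S_j)$ and $\bar h(U_j)$ are at most $(1-p+p\max(1,\beta_j))\log SNR+O(1)$ and $\log SNR+O(1)$. Subtracting $SNR^{(1-\beta_j)/2}V_j$ from $U_j$ gives $\bar h(U_j\mid V_j)\leq\log(1+SNR^{1-\beta_j})$. Hence, for both $\lambda=1$ and $\lambda=p$,
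\begin{align*}
(1+\lambda)C_{sym}\leq\big((1+\lambda)M+p\Delta_{GDoF}\big)\log SNR+O(1),
\end{align*}
which is the required bound.

\subsection{GDoF inner bound}
We run the code of Section~\ref{sec:inner} on base $Q$ digits without carries, a device from \cite{JV} that is also used in \cite{MWD}. Write $\beta_j=k_j/n$ with integers $k_j\geq 0$ and $n\geq1$. Consider the LD setup with all $n_j=n$, so that $\Delta=n\Delta_{GDoF}$. For equal rates, (\ref{eq:weighted}) implies (\ref{eq:single}) because $u\leq A$. So the symmetric capacity of this setup is $C=Mn+\min(\frac p2\Delta,\frac p{1+p}\Delta)$.

Fix a small $\epsilon>0$. The convergence in (\ref{eq:error}) is uniform in $\F$. Thus one block length $N$ gives, for every prime $P$, a code over $\F_P$ with symmetric rate at least $C-\epsilon$ and error probability at most $\epsilon$. Choose an integer $K\geq 1$ such that, with probability at least $1-\epsilon$, all $2MN$ noise samples in a block have modulus below $K/4$. Put $Q=8KP$ and $SNR=Q^{2n}$.

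On subcarrier $j$, send the symbols $x_1,\ldots,x_{q_j}\in\{0,\ldots,P-1\}$ as the real number $K\sum_\ell x_\ell Q^{-\ell}\leq1/8$. If the other user's symbols are $x'_\ell$, the real part of the output, divided by $K$, is
\begin{align*}
\sum_\ell x_\ell Q^{n-\ell}+S_j\sum_\ell x'_\ell Q^{k_j-\ell}+\mathrm{Re}(z)/K .
\end{align*}
The terms with negative powers of $Q$ total at most $2P/Q\leq1/4$. When the noise is small as above, rounding removes these terms and the noise. There are no carries since $2P\leq Q$, so the base $Q$ digits, reduced modulo $P$, are exactly the LD output. The transmitters process their feedback in the same way. The code therefore fails with probability at most $2\epsilon$.

Repeated blocks form a discrete memoryless interference channel from the messages $W^{(i)}$ to their estimates $\hat W^{(i)}$. Independent uniform outer codes, with the other user treated as noise, achieve $I(W^{(i)};\hat W^{(i)})$ bits per block \cite[Ch.~6]{EK}. By Fano's inequality, this is at least $(1-2\epsilon)N(C-\epsilon)\log P-1$. A second copy on the imaginary parts doubles the rate. Since $\log SNR=2n\log P+O(1)$, letting $P\to\infty$ and then $\epsilon\to0$ gives $GDoF\geq C/(Mn)$. This matches the outer bound. \hfill$\blacksquare$

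\end{document}
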